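\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf McLaughlin's inverse problem for arbitrary orders \\[0.2cm] and general boundary conditions}
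\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a non-self-adjoint differential operator of order $n \ge 3$ from the eigenvalues of one boundary value problem and the values, at one endpoint, of the normalized root functions of this problem and of its adjoint. For separated boundary conditions, we prove uniqueness without any assumption on the spectrum. The coefficients may be distributions, and the conditions may be divided between the endpoints in any proportion. For $n = 4$, this removes all the spectral hypotheses from Bondarenko's uniqueness theorems, and for $n > 4$ it answers her open question. For integrable coefficients, we extend uniqueness to all two-point problems whose Green's matrix at the endpoint grows at most polynomially along a ray, in particular to all Birkhoff-regular problems, apart from one explicit family of boundary conditions of even order. Counterexamples show that neither the growth condition nor the exception can be omitted.

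\vspace{1cm}

\section{Introduction} \label{sec:intr}

Let $n \ge 3$. Our object is the boundary value problem $\cL = \cL(F,A,B)$:
\begin{gather} \label{eqv}
\ell(y) := y^{[n]} = \la y, \quad x \in (0,1), \\ \label{bc}
A Y(0) + B Y(1) = 0, \qquad Y := (y^{[0]}, y^{[1]}, \dots, y^{[n-1]})^T.
\end{gather}
Here $A$ and $B$ are nonzero complex $(n \times n)$ matrices with $\rank [A,B] = n$, the vector $Y$ is absolutely continuous, and the quasi-derivatives
$$
y^{[0]} = y, \qquad y^{[i]} = (y^{[i-1]})' - \sum_{j = 1}^i f_{ij} y^{[j-1]}, \quad i = \overline{1,n},
$$
are generated by a complex matrix function $F = [f_{ij}]_{i,j = 1}^n$ of the class $\mathfrak F_n$, which is defined by
$$
f_{ij} \in L_1[0,1] \ \ (j \le i), \qquad f_{i,i+1} = 1, \qquad f_{ij} = 0 \ \ (j > i+1), \qquad \tr F = 0.
$$
We assume that not every $\la$ is an eigenvalue. Equation \eqref{eqv} is equivalent to the system
\begin{equation} \label{sys}
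Y' = (F(x) + \la E) Y,
\end{equation}
where $E$ has the entry $1$ at the position $(n,1)$ and zeros elsewhere. This setting includes the equation
\begin{equation} \label{ho}
y^{(n)} + \sum_{j = 0}^{n-2} q_j(x) y^{(j)} = \la y, \qquad q_j \in L_1[0,1],
\end{equation}
and the equations with distribution coefficients regularized by Mirzoev and Shkalikov \cite{MS16}.

The adjoint problem is posed for rows $Y^{\star}$. It consists of the system $(Y^{\star})' = -Y^{\star} (F + \la E)$ and the requirement that $Y^{\star}(0) v_0 = Y^{\star}(1) v_1$ whenever $A v_0 + B v_1 = 0$. We write $y^{\star}$ for the last entry of $Y^{\star}$. The other entries are, up to sign, the adjoint quasi-derivatives of $y^{\star}$. Suppose for the moment that the eigenvalues $\{ \la_l \}$ are simple, and normalize the eigenfunctions of the two problems by $\int_0^1 y_l y_l^{\star} \, dx = 1$. The data for multiple eigenvalues are described in Section~\ref{sec:main}.

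\begin{ip} \label{ip:main}
From $\{ \la_l, Y_l(0), Y_l^{\star}(0) \}$, recover the equation \eqref{eqv} and the boundary conditions \eqref{bc}.
\end{ip}

This question goes back to McLaughlin \cite{McL82, McL86}, who considered the problem
\begin{gather} \label{eq4}
y^{(4)} - (p(x) y')' + q(x) y = \la y, \\ \label{bc4}
y''(0) + a y'(0) - b y(0) = 0, \quad y^{[3]}(0) + b y'(0) + c y(0) = 0, \quad y(1) = y'(1) = 0,
\end{gather}
with $y^{[3]} = y''' - p y'$. In this case $y_l^{\star} = y_l$, and only $\la_l$, $\ga_l = y_l(0)$, and $\xi_l = y_l'(0)$ are given. McLaughlin obtained solvability results when a transformation operator exists. Uniqueness was proved by Bondarenko \cite[Theorems~2.3 and~2.4]{Bond23} for complex $p, q \in L_1[0,1]$ under two hypotheses. The eigenvalues $\la_l$ must be simple, and the spectrum of a certain auxiliary problem must be either disjoint from $\{ \la_l \}$ (the separation condition) or simple. Her proof rests on a balance of exponents that is special to the order four. Higher orders were left as an open question, and multiple eigenvalues were excluded \cite[Remarks~5.5 and~5.6]{Bond23}. For the related problem of Barcilon, Guan, Yang, and Bondarenko \cite{GYB24} treated the orders $3$, $4$, $5$ with multiple eigenvalues, still under the separation condition.

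For arbitrary orders, the established theory uses $n-1$ boundary value problems simultaneously. Leibenzon \cite{Leib66} recovered \eqref{ho} from their eigenvalues and weight numbers under the separation condition. Yurko \cite{Yur02} removed that condition by prescribing the whole Weyl-Yurko matrix. These methods were carried over to distribution coefficients in \cite{Bond21}, and \cite{Bond26} gives a recent account together with stability results. Recovery of first-order systems from the monodromy matrix was studied by Malamud \cite{Mal15}.

We show that a single boundary value problem is enough. For separated conditions, including those that are not Birkhoff regular, this holds with no additional hypothesis (Theorems~\ref{thm:sep} and~\ref{thm:four}). It is natural to expect the same of all two-point problems whose Green's function is suitably bounded. This turns out to be false, and we identify the only family of boundary conditions for which it can fail (Theorems~\ref{thm:gen} and~\ref{thm:ex}).

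Several ingredients of the proofs are borrowed. The comparison of two equations through a matrix of spectral mappings is due to Leibenzon and Yurko. Its use on a short interval, where only exponentially accurate information is available, follows Bennewitz's proof \cite{Ben01} of the local Borg-Marchenko theorem. Flags of solutions that continue analytically across alternate rays are familiar from Beals, Deift, and Tomei \cite{BDT88}. The aim of passing from one part of the Weyl-Yurko matrix to its neighbour by a Phragm\'en-Lindel\"of argument is taken from \cite{Bond23}. The new points are Lemma~\ref{lem:cross}, which makes such a passage possible for every order and every spectrum, and the analysis of non-separated conditions in Sections~\ref{sec:gen} and~\ref{sec:ex}.

Section~\ref{sec:main} states the results and outlines the proofs, and Section~\ref{sec:prelim} collects asymptotic and function-theoretic tools. In Section~\ref{sec:Weyl}, we recover the equation from one subspace of its solutions. Separated and general boundary conditions are treated in Sections~\ref{sec:sep} and~\ref{sec:gen}, respectively. The counterexamples are built in Section~\ref{sec:ex}.

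The following conventions are in force everywhere below.
\begin{enumerate}
\item A tilde marks the objects belonging to a second problem $\tilde \cL = \cL(\tilde F, \tilde A, \tilde B)$ of the same order.
\item We put $r = |\la|^{1/n}$, and a \textit{ray} is a set $\arg \la = \mathrm{const}$. A function is \textit{tempered} on a set if it is $O(|\la|^N)$ there as $\la \to \infty$, for some $N$. It is \textit{small} on a ray if it is $O(e^{-\de r})$ there for some $\de > 0$. We write $X \approx X'$ if $X - X'$ is small.
\item For a matrix $X$, subscripts such as $X_{\le j}$, $X_{>j}$ select columns, and superscripts such as $X^{\le j}$, $X^{>j}$ select rows. The argument $\la$ is often omitted.
\end{enumerate}

\section{Main results and proof strategy} \label{sec:main}

Let $C(x,\la)$ be the fundamental matrix of \eqref{sys} with $C(0,\la) = I$. The matrices $C(x,\la)^{\pm 1}$ are entire in $\la$ of order at most $1/n$. Put
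\begin{equation} \label{defG}
G(\la) := (A + B C(1,\la))^{-1} A.
\end{equation}
The Green's function of $\cL$ is the $(1,n)$ entry of the kernel that equals $C(x) G C(t)^{-1}$ for $t < x$ and $C(x)(G - I) C(t)^{-1}$ for $t > x$. The other entries of this kernel are, up to sign, its quasi-derivatives in $x$ and $t$. Thus $G$ is the Green's matrix at the point $x = t = 0$.

Let $\la_0$ be an eigenvalue of algebraic multiplicity $\mu$. Choose a basis $y_1, \dots, y_{\mu}$ of its root subspace, and define the matrix $J$ by $\ell(y_s) = \sum_i y_i J_{is}$. Let $y_1^{\star}, \dots, y_{\mu}^{\star}$ be the basis of the adjoint root subspace with $\int_0^1 y_i y_s^{\star} \, dx = \de_{is}$. The principal part of the Green's function at $\la_0$ is $-\sum_{i,s} y_i(x) [(\la I - J)^{-1}]_{is} \, y_s^{\star}(t)$ (cf.\ \cite{Nai67}). Taking quasi-derivatives, we see that the principal part of $G$ at $\la_0$ is
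\begin{equation} \label{pp}
-\sum_{i,s = 1}^{\mu} Y_i(0) \, [(\la I - J)^{-1}]_{is} \, Y_s^{\star}(0).
\end{equation}
For a simple eigenvalue, this is $-Y_l(0) Y_l^{\star}(0)/(\la - \la_l)$. We therefore define the \textit{spectral data} of $\cL$ to be the poles of $G$ together with the principal parts at them.

One differential expression can be written with different quasi-derivatives. We say that $F$ and $\tilde F$ are \textit{equivalent on $[0,\eps]$ via $P$} if $P(x)$ is an absolutely continuous unit lower-triangular matrix and
\begin{equation} \label{gauge}
P' = \tilde F P - P F \quad \text{on } (0,\eps).
\end{equation}
Since $PE = EP = E$, the relation \eqref{gauge} means that $P(x) = \tilde C(x,\la) P(0) C(x,\la)^{-1}$. In this case $\ell$ and $\tilde \ell$ have the same domain and the same action on $[0,\eps]$, and $\tilde Y = P Y$. We write $\cL \cong \tilde \cL$ if this holds on $[0,1]$ and the substitution $\tilde Y = PY$ turns the boundary conditions of $\cL$ into those of $\tilde \cL$. Then $\cL$ and $\tilde \cL$ define the same operator.

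Choose one position on each of the $n-1$ subdiagonals. The matrices $F \in \mathfrak F_n$ whose entries $f_{ij}$, $j \le i$, vanish outside these positions form a \textit{canonical family}. The equations \eqref{ho} form such a family. The equations \eqref{eq4}, for which $f_{32} = p$ and $f_{41} = -q$, also lie in one. Inside a canonical family, equivalence implies $P = I$ and $F = \tilde F$ (Lemma~\ref{lem:canon}).

We begin with separated boundary conditions. They can always be written as
\begin{equation} \label{bcsep}
U_1(y) = \dots = U_k(y) = 0, \qquad Y(1) \in V,
\end{equation}
where $1 \le k \le n-1$, $V$ is a $k$-dimensional subspace of $\mathbb C^n$, and
$$
U_i(y) = y^{[p_i]}(0) + \sum_{j < p_i} u_{ij} y^{[j]}(0), \quad i = \overline{1,n},
$$
for a permutation $(p_1, \dots, p_n)$ of $(0, \dots, n-1)$. Let $U$ be the matrix with $U Y(0) = (U_i(y))_{i = 1}^n$. Define the $((n-k) \times k)$ matrix $M(\la)$ by requiring that $(U_i(y))_{i > k} = M(\la) (U_i(y))_{i \le k}$ for all the solutions of \eqref{eqv} with $Y(1) \in V$. Then
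\begin{equation} \label{GM}
U G(\la) U^{-1} = \begin{bmatrix} I & 0 \\ M(\la) & 0 \end{bmatrix}.
\end{equation}
By \eqref{pp}, the residue of $M$ at a simple eigenvalue is given by the $n-k$ numbers $U_i(y_l)$, $i > k$, and the first $k$ entries of $Y_l^{\star}(0) U^{-1}$. This is the exact analog of McLaughlin's data. The coefficients $u_{ij}$ and the subspace $V$ are not supposed to be known.

\begin{thm} \label{thm:sep}
Let $\cL$ and $\tilde \cL$ have separated boundary conditions with the same $k$ and the same orders $p_1, \dots, p_n$. If $M$ and $\tilde M$ have the same poles and principal parts, then $\cL \cong \tilde \cL$.
\end{thm}

The problem \eqref{eq4}--\eqref{bc4} coincides with its adjoint. Hence the symmetric form $\int_0^1 y z \, dx$ is nondegenerate on each root subspace, and this subspace has a basis with $\int_0^1 y_i y_s \, dx = \de_{is}$. To every eigenvalue, attach the matrix $J$ of $\ell$ in such a basis and the rows $\ga = (y_s(0))_s$, $\xi = (y_s'(0))_s$. For a simple eigenvalue, the triple $(J,\ga,\xi)$ is just $(\la_l, \ga_l, \xi_l)$.

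\begin{thm} \label{thm:four}
For all complex $p, q \in L_1[0,1]$ and $a,b,c \in \mathbb C$, the triples $(J, \ga, \xi)$ determine $p, q, a, b, c$ uniquely.
\end{thm}

Now consider the general conditions \eqref{bc}. We say that they are of \textit{reflection type} if $n$ is even and they can be written, for some $c \ne 0$, as
\begin{equation} \label{refl}
y^{[j]}(1) = c \, (-1)^j y^{[j]}(0) + \sum_{i < j} c_{ji} y^{[i]}(0), \quad j = \overline{0,n-1}.
\end{equation}
Such conditions belong to the theory of degenerate boundary value problems (see \cite{Mak18}). The entries of $G$ depend on the choice of quasi-derivatives at $x = 0$. In order to compare $G$ with $\tilde G$, we use the following normalization.

\smallskip

$(\mathcal N)$: If $F$ and $\tilde F$ are equivalent on some $[0,\eps]$, $\eps > 0$, via $P$, then $P(0) = I$.

\smallskip

\noindent It holds automatically when $F$ and $\tilde F$ lie in the same canonical family.

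\begin{thm} \label{thm:gen}
Let $G$ and $\tilde G$ be tempered on a common ray that does not lie on a coordinate axis, and let the boundary conditions of $\cL$ be not of reflection type. If $\cL$ and $\tilde \cL$ have the same spectral data, then $F$ and $\tilde F$ are equivalent on some interval $[0,\eps]$, $\eps > 0$. If, moreover, $(\mathcal N)$ holds, then $\cL \cong \tilde \cL$.
\end{thm}

\begin{cor} \label{cor:reg}
Consider the problems with Birkhoff-regular or separated boundary conditions and with $F$ in a fixed canonical family, for example, the family \eqref{ho}. In this class, the spectral data determine the coefficients and the boundary conditions.
\end{cor}

Both hypotheses in the first sentence of Theorem~\ref{thm:gen} are needed.

\begin{thm} \label{thm:ex}
(i) For every even $n \ge 4$, there are two problems with analytic coefficients and the boundary conditions $y^{[j]}(1) = (-1)^j y^{[j]}(0)$, $j = \overline{0,n-1}$, that have the following properties. The spectrum is infinite, $G$ and $\tilde G$ are tempered on all non-real rays, and the spectral data coincide, but $F$ and $\tilde F$ are not equivalent on any interval $[0,\eps]$.

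(ii) For every $n \ge 3$, there are boundary conditions, not of reflection type, under which the equation $y^{(n)} + q_0 y = \la y$ has no eigenvalues, whatever the constant $q_0$ is.
\end{thm}

All the uniqueness results are derived from the next theorem. For a subspace $V \subset \mathbb C^n$, we call $W(\la) := C(1,\la)^{-1} V$ the \textit{Weyl subspace}. It consists of the initial values of the solutions with $Y(1) \in V$.

\begin{thm} \label{thm:Weyl}
Let $F, \tilde F \in \mathfrak F_n$, $\dim V = \dim \tilde V = k$, $1 \le k \le n-1$, and let $P_0$ be a constant unit lower-triangular matrix. Suppose that $\tilde W(\la) = P_0 W(\la)$ for all large $\la$ on a non-real ray. Then $F$ and $\tilde F$ are equivalent on $[0,1]$ via a matrix $P$ with $P(0) = P_0$ and $P(1) V = \tilde V$.
\end{thm}

The strategy is as follows. For non-real $\la$, ordering the solutions by their growth gives a flag of subspaces, and $W$ is exponentially close to its $k$-th member. We do not try to reconstruct the other members exactly. Instead, we show that exponential closeness of the $j$-th members of two flags passes to the members with the numbers $j \pm 1$. This forces the equations to agree near $x = 0$, and then the argument is restarted at the end of the interval of agreement. Eigenvalues of auxiliary problems never appear, so their multiplicities and coincidences play no role. For general boundary conditions, $G$ is exponentially close to a projection onto a member of the flag. The difference $G - \tilde G$ is a polynomial, and a study of its leading term shows that it can be non-constant only in the case \eqref{refl}.

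\section{Preliminaries} \label{sec:prelim}

In each of the closed half-planes $\pm \operatorname{Im} \la \ge 0$, choose the $n$-th roots $z_1, \dots, z_n$ of $\la \ne 0$ continuously and so that
$$
\re z_1 \le \re z_2 \le \dots \le \re z_n.
$$
For real $\la$ this gives two numberings, and either may be used. Write $z_s = \rho \om_s$, where $\rho$ is a continuous branch of $\la^{1/n}$ in the half-plane and $\om_s^n = 1$. Put
$$
Z := \diag(z_1, \dots, z_n), \qquad D := \diag(1, \rho, \dots, \rho^{n-1}), \qquad \Omega := [\om_s^{i-1}]_{i,s = 1}^n,
$$
so that $(\Omega^{-1})_{si} = n^{-1} \om_s^{1-i}$. Two facts follow from the geometry of the regular $n$-gon.

\smallskip

(Z1) The equality $\re z_j = \re z_{j+1}$ holds exactly on the ray $\Sigma_j := \{ \la \colon (-1)^{n-j} \la > 0 \}$. In particular, $\Sigma_{j \pm 1} = -\Sigma_j$. The unordered set $\{ z_1, \dots, z_j \}$ continues analytically across $-\Sigma_j$, and the sum $z_j + z_{j+1}$ continues analytically across $\Sigma_j$.

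\smallskip

(Z2) Each of the sets $\{ \om_1, \dots, \om_j \}$ and $\{ \om_{j+1}, \dots, \om_n \}$ consists of consecutive roots of unity. Hence, if the integers $p_1, \dots, p_j$ are distinct modulo $n$, then $\det[\om_s^{p_i}]_{i,s = 1}^j \ne 0$, since this is a Vandermonde determinant up to a nonzero factor.

\begin{prop}[\cite{Ryk99, SS20}] \label{prop:Birk}
Let $F \in \mathfrak F_n$. In each closed half-plane, for large $|\la|$, the system \eqref{sys} has a fundamental matrix
\begin{equation} \label{Birk}
\Phi(x,\la) = \Psi(x,\la) e^{xZ}, \qquad \Psi(x,\la) = D \Omega \, (I + o(1)), \quad \la \to \infty,
\end{equation}
where the remainder is uniform in $x \in [0,1]$ and in $\arg \la$.
\end{prop}

The cited papers deal with systems $X' = (Z + A_0(x) + A_1(x,\rho)) X$, where $A_0 \in L_1$ and $\| A_1 \|_{L_1} \to 0$. The substitution $Y = D \Omega X$ brings \eqref{sys} to this form, and all the diagonal entries of $A_0$ equal $n^{-1} \tr F = 0$. Note that $\Phi(0) = \Psi(0)$ and
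\begin{equation} \label{CPsi}
C(x) = \Psi(x) e^{xZ} \Phi(0)^{-1}.
\end{equation}

We normalize $\Phi$ as follows. Factor $(D\Omega)^{-1} \Psi(1) = R L$, where $R = I + o(1)$ is upper-triangular and $L = I + o(1)$ is unit lower-triangular, and replace $\Phi$ by $\Phi e^{-Z} L^{-1} e^{Z}$. This multiplies $\Psi(x)$ on the right by $e^{-(1-x)Z} L^{-1} e^{(1-x)Z} = I + o(1)$, so \eqref{Birk} is preserved. Now $\Psi(1) = D \Omega R$. Therefore, the columns of $\Phi(x)_{\le j}$ span the subspace
$$
\mathcal F_j(x,\la) := C(x) C(1)^{-1} \operatorname{span} \{ (1, z_s, \dots, z_s^{n-1})^T \colon s \le j \}.
$$

\begin{lem} \label{lem:N}
For $1 \le j \le n-1$ and large $|\la|$, there is a matrix $M_j(x,\la)$ such that $\mathcal F_j$ is the range of $N_j := \left[\begin{smallmatrix} I \\ M_j \end{smallmatrix}\right]$ and the kernel of $N_j^{\perp} := [-M_j, \ I]$. It is analytic and tempered for $\la \notin \Sigma_j$. Moreover,
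\begin{equation} \label{NQ}
N_j = \Psi_{\le j} \, Q_j, \qquad N_j^{\perp} = Q_j' \, (\Psi^{-1})^{>j},
\end{equation}
where the square matrices $Q_j$, $Q_j'$ and their inverses are tempered in each closed half-plane.
\end{lem}

\begin{proof}
By \eqref{Birk} and (Z2), the block $\Psi^{\le j}_{\le j}$ has a tempered inverse $Q_j$. This gives $M_j$ and the first formula. By (Z1), the subspace $\mathcal F_j$ locally has an analytic basis outside $\Sigma_j$, so $M_j$ is analytic there. The second formula holds with $Q_j' = N_j^{\perp} \Psi_{>j}$, and the inverse of this matrix is the block $(\Psi^{-1})^{>j}_{>j}$.
\end{proof}

Let $v$ be a constant column whose first nonzero entry is $v_{p+1}$, and let $\eta$ be a constant row whose last nonzero entry is $\eta_{p+1}$. Then \eqref{Birk} yields
\begin{equation} \label{const}
\Psi^{-1} v = \rho^{-p} \bigl( n^{-1} v_{p+1} \om_s^{-p} + o(1) \bigr)_{s = 1}^n, \qquad
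\eta \Psi = \rho^{p} \bigl( \eta_{p+1} \om_s^{p} + o(1) \bigr)_{s = 1}^n.
\end{equation}

\begin{lem} \label{lem:V}
Let $V \subset \mathbb C^n$ be a subspace of dimension $j$. For large $\la$ on a non-real ray,
$$
V = \Ran \Psi(1) \begin{bmatrix} I_j \\ S \end{bmatrix}, \quad S = O(1), \qquad
C(1)^{-1} V = \Ran \Phi(0) \begin{bmatrix} I_j \\ S_0 \end{bmatrix}, \quad S_0 \approx 0.
$$
\end{lem}

\begin{proof}
Take a basis of $V$ whose vectors have their first nonzero entries at distinct positions. The first representation follows from \eqref{const} and (Z2). By \eqref{CPsi}, the second one holds with $(S_0)_{is} = e^{z_s - z_i} S_{is}$, where $s \le j < i$.
\end{proof}

We use the Phragm\'en-Lindel\"of principle in two standard forms (see \cite{Lev96}).

\begin{prop} \label{prop:PL}
(i) Let $f$ be analytic and $O(e^{\mathrm{const} \cdot r})$ for large $|\la|$ in an open sector of the $\la$-plane of opening at most $2\pi$. If $f$ is small on one ray of the sector and tempered on another, then it is small on all the rays between them. In particular, if $f$ is tempered in the sector and small on one of its rays, then it is small on all of them.

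(ii) If a quotient of two entire functions of order at most $1/n$ has no poles and is tempered on a ray, then it is a polynomial.
\end{prop}

Part (i) is the trigonometric convexity of the indicator in the variable $\rho$, in which the opening is at most $2\pi/n < \pi$. In part (ii), the quotient is entire of order at most $1/n < 1/2$.

The last lemma of this section is the familiar uniqueness of the Drinfeld-Sokolov normal form \cite{DS85}.

\begin{lem} \label{lem:canon}
If $F$ and $\tilde F$ belong to the same canonical family and are equivalent on $[0,\eps]$ via $P$, then $P = I$ and $F = \tilde F$ on $[0,\eps]$.
\end{lem}

\begin{proof}
Suppose that the first $d \ge 0$ subdiagonals of $P$ vanish. Put $a_s = P_{s+d+1,s}$ and $a_0 = a_{n-d} = 0$. The entries $(s+d,s)$ of \eqref{gauge} read
$$
\tilde f_{s+d,s} - f_{s+d,s} + a_s - a_{s-1} = 0, \quad s = \overline{1,n-d}.
$$
Summing over $s$, we see that the differences $\tilde f_{s+d,s} - f_{s+d,s}$ have zero sum. At most one of them can be nonzero, so they all vanish, and then all $a_s$ vanish. Induction on $d$ finishes the proof.
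\end{proof}

\section{Proof of Theorem~\ref{thm:Weyl}} \label{sec:Weyl}

The following lemma is the heart of the paper. It concerns a single equation.

\begin{lem} \label{lem:cross}
(a) Let $1 \le j \le n-2$, let a row $\eta(\la)$ be analytic and tempered for large $\la \notin -\Sigma_j$, and put $(t_s)_{s = 1}^n := \eta \, \Phi(0)$. If $t_1, \dots, t_j$ are small on both imaginary half-axes, then $t_1, \dots, t_{j+1}$ are small on $\Sigma_j$.

(b) Let $2 \le j \le n-1$, let a column $v(\la)$ be analytic and tempered for large $\la \notin -\Sigma_j$, and put $(t_s)_{s = 1}^n := \Phi(0)^{-1} v$. If $t_{j+1}, \dots, t_n$ are small on both imaginary half-axes, then $t_j, \dots, t_n$ are small on $\Sigma_j$.
\end{lem}

\begin{proof}
(a) Let $t_s = O(e^{-\de r})$ for $s \le j$ on the imaginary axis. Fix $x \in (0,1]$ with $x \le \de/4$, put $\zeta := (z_j + z_{j+1})/2$, and consider the row
$$
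g(\la) := e^{x \zeta} \, \eta(\la) \, C(x,\la)^{-1} N_{j+1}(x,\la).
$$
By (Z1) and Lemma~\ref{lem:N}, it is analytic and $O(e^{\mathrm{const} \cdot r})$ for large $\la \notin -\Sigma_j = \Sigma_{j+1}$. By \eqref{CPsi} and \eqref{NQ},
\begin{equation} \label{g}
g = \bigl( t_s \, e^{x(\zeta - z_s)} \bigr)_{s \le j+1} \; Q_{j+1}(x,\la).
\end{equation}
On the imaginary half-axes, the entries in the parentheses with $s \le j$ are $O(e^{-\de r/2})$, because $|\zeta - z_s| \le 2r$. The entry with $s = j+1$ is also small there, because $t_{j+1}$ is tempered and $\re(\zeta - z_{j+1})$ is a negative multiple of $r$. Thus $g$ is small on both half-axes. By Proposition~\ref{prop:PL}(i), it is small on the ray $\Sigma_j$, which lies between them. On this ray, $\re \zeta = \re z_{j+1} \ge \re z_s$ for all $s \le j+1$. Since $Q_{j+1}^{-1}$ is tempered, \eqref{g} shows that $t_1, \dots, t_{j+1}$ are small on $\Sigma_j$.

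(b) Choose $x$ in the same way and consider the column
$$
g := e^{-x \zeta} N_{j-1}^{\perp}(x,\la) \, C(x,\la) \, v(\la) = Q_{j-1}'(x,\la) \bigl( t_s \, e^{x (z_s - \zeta)} \bigr)_{s \ge j},
$$
which is analytic for large $\la \notin -\Sigma_j$. On the imaginary half-axes, the entries with $s > j$ are small by the hypothesis, and the entry with $s = j$ is small because $\re(z_j - \zeta)$ is a negative multiple of $r$. Hence $g$ is small on $\Sigma_j$. There $\re (z_s - \zeta) \ge 0$ for all $s \ge j$, and the claim follows.
\end{proof}

For a constant unit lower-triangular matrix $P_0$, we have $D^{-1} P_0 D \to I$. Therefore,
\begin{equation} \label{defT}
T(\la) := \tilde \Phi(0)^{-1} P_0 \Phi(0) = I + o(1).
\end{equation}

\begin{lem} \label{lem:local}
Suppose that the block $T^{>k}_{\le k}$ is small on a non-real ray for some $k \in \{ 1, \dots, n-1 \}$. Then $F$ and $\tilde F$ are equivalent on some $[0,\eps]$, $\eps > 0$, via a matrix $P$ with $P(0) = P_0$.
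\end{lem}

\begin{proof}
By Lemma~\ref{lem:N}, the matrix
$$
\tilde N_j^{\perp}(0,\la) P_0 N_j(0,\la) = \tilde Q_j' \, T^{>j}_{\le j} \, Q_j
$$
is analytic and tempered for large $\la \notin \Sigma_j$. By Proposition~\ref{prop:PL}(i), if $T^{>j}_{\le j}$ is small on one ray different from $\Sigma_j$, then it is small on all such rays. Call this property $(\mathcal P_j)$. By the hypothesis, $(\mathcal P_k)$ holds.

Suppose that $(\mathcal P_j)$ holds and $j \le n-2$. Let $\eta$ be any row of $\tilde N_{j+1}^{\perp}(0,\la) P_0$. It is analytic and tempered outside $\Sigma_{j+1} = -\Sigma_j$, and $\eta \Phi(0)$ is a row of $\tilde Q_{j+1}' T^{>j+1}$. Its first $j$ entries are small on the imaginary half-axes by $(\mathcal P_j)$. Lemma~\ref{lem:cross}(a) shows that $T^{>j+1}_{\le j+1}$ is small on $\Sigma_j$. As $\Sigma_j \ne \Sigma_{j+1}$, this gives $(\mathcal P_{j+1})$.

Suppose that $(\mathcal P_j)$ holds and $j \ge 2$. Let $v$ be any column of $P_0 N_{j-1}(0,\la)$. Then $\tilde \Phi(0)^{-1} v$ is a column of $T_{\le j-1} Q_{j-1}$, and its last $n-j$ entries are small on the imaginary half-axes. Lemma~\ref{lem:cross}(b), applied to $\tilde F$, shows that $T^{>j-1}_{\le j-1}$ is small on $\Sigma_j$. This gives $(\mathcal P_{j-1})$.

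Thus $(\mathcal P_j)$ holds for every $j$. On a fixed non-real ray, all the entries of $T$ below the diagonal are therefore $O(e^{-\de r})$ for some $\de > 0$. Together with \eqref{defT}, this implies $e^{xZ} T e^{-xZ} \to I$ on the ray for $0 \le x \le \eps := \min(1, \de/4)$. Consider the matrix of spectral mappings
\begin{equation} \label{defP}
P(x,\la) := \tilde C(x,\la) P_0 C(x,\la)^{-1} = \tilde \Psi(x) \, e^{xZ} T e^{-xZ} \, \Psi(x)^{-1}.
\end{equation}
For $x \le \eps$, we get $D^{-1} P D \to I$, that is, $\rho^{s-i} P_{is} \to \de_{is}$ on the ray. By Proposition~\ref{prop:PL}(ii), each $P_{is}$ is a polynomial in $\la = \rho^n$. Since $|s - i| < n$, it is a constant, which equals $0$ for $s > i$ and $1$ for $s = i$. Differentiating \eqref{defP} in $x$, we obtain \eqref{gauge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
By Lemma~\ref{lem:V}, the equality $\tilde W = P_0 W$ means that
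$$
[-\tilde S_0, \ I] \; T \begin{bmatrix} I \\ S_0 \end{bmatrix} = 0, \qquad S_0 \approx 0, \quad \tilde S_0 \approx 0.
$$
Hence $T^{>k}_{\le k} \approx 0$, and Lemma~\ref{lem:local} applies.

Define $P(x,\la)$ by \eqref{defP}. By continuity, there is a largest $x_0 \in (0,1]$ such that $P(x,\la)$ is unit lower-triangular and independent of $\la$ for $x \le x_0$. Suppose that $x_0 < 1$. For the equations on $[x_0,1]$, the Weyl subspaces at the left endpoint are $C(x_0) W$ and
$$
\tilde C(x_0) \tilde W = \tilde C(x_0) P_0 W = P(x_0) \, C(x_0) W.
$$
So the hypothesis of the theorem holds on $[x_0,1]$ with $P(x_0)$ in place of $P_0$, and the corresponding matrix of spectral mappings is again $P(x,\la)$. The preceding arguments are valid on any finite interval. They show that $P$ keeps its two properties on some $[x_0, x_0 + \eps]$, which is a contradiction. Hence $x_0 = 1$. Finally, $P(1) V = \tilde C(1) P_0 W = \tilde V$.
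\end{proof}

\section{Proofs of Theorems~\ref{thm:sep} and~\ref{thm:four}} \label{sec:sep}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix a non-real ray. By Lemma~\ref{lem:V} and \eqref{const}, the subspace $U W(\la)$ is the range of an $(n \times k)$ matrix with the entries $\rho^{p_i} (\om_s^{p_i} + o(1))$. By (Z2), its upper $(k \times k)$ block is invertible for large $\la$. So these points are not eigenvalues. Numbering the rows of $M$ by $i = \overline{k+1,n}$, we obtain
\begin{equation} \label{asM}
M_{is}(\la) = \rho^{p_i - p_s} (m_{is} + o(1)), \qquad s \le k < i,
\end{equation}
where the constants $m_{is}$ depend only on $k$, the orders, and the half-plane.

The difference $X := \tilde M - M$ has no poles. By \eqref{defG}, \eqref{GM}, and Proposition~\ref{prop:PL}(ii), it is a polynomial. As $X_{is} = o(\rho^{p_i - p_s})$ and $|p_i - p_s| < n$, it is constant, and $X_{is} = 0$ unless $p_i > p_s$. The matrices $U$ and $\tilde U$ are obtained from unit lower-triangular matrices by the same permutation of rows. Consequently,
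$$
P_0 := \tilde U^{-1} \begin{bmatrix} I & 0 \\ X & I \end{bmatrix} U
$$
is unit lower-triangular. Since $UW$ and $\tilde U \tilde W$ are the graphs of $M$ and $M + X$, we have $\tilde W = P_0 W$. By Theorem~\ref{thm:Weyl}, $F$ and $\tilde F$ are equivalent on $[0,1]$ via a matrix $P$ with $P(0) = P_0$ and $P(1) V = \tilde V$. The first $k$ rows of $\tilde U P_0$ and $U$ coincide, so the conditions at $x = 0$ also correspond to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $U_1$ and $U_2$ be the forms at $x = 0$ in \eqref{bc4}, and put $U_3(y) = y(0)$, $U_4(y) = y'(0)$. Then $k = 2$, and the orders are $(2,3,0,1)$. To a function $z$, there corresponds the adjoint row $Y^{\star} = (-z^{[3]}, z'', -z', z)$. A direct calculation gives
$$
Y^{\star}(0) Y(0) = -z'(0) U_1(y) + z(0) U_2(y) - U_2(z) U_3(y) + U_1(z) U_4(y).
$$
So the first two entries of $Y^{\star}(0) U^{-1}$ are $-z'(0)$ and $z(0)$. By \eqref{pp} and \eqref{GM}, the principal part of $M$ at an eigenvalue is
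$$
-\begin{bmatrix} \ga \\ \xi \end{bmatrix} (\la I - J)^{-1} \begin{bmatrix} -\xi^T, & \ga^T \end{bmatrix}.
$$
Hence, for two problems with the same triples, Theorem~\ref{thm:sep} yields $\cL \cong \tilde \cL$. By Lemma~\ref{lem:canon}, $P = I$, $p = \tilde p$, and $q = \tilde q$. The conditions at $x = 0$ then define the same subspace of $\mathbb C^4$, so $(a,b,c) = (\tilde a, \tilde b, \tilde c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}} \label{sec:gen}

In this section, all the estimates refer to the ray from Theorem~\ref{thm:gen}. On this ray, the numbers $\re z_s$ are distinct and nonzero. Let $\kappa$ be the number of negative ones, so that $1 \le \kappa \le n-1$. Put
$$
V_0 := \ker B, \qquad V_1 := \{ v \colon Bv \in \Ran A \}, \qquad k_0 := \dim V_0, \qquad k_1 := \dim V_1.
$$
Since $\rank [A,B] = n$, we have $k_1 = \rank A$. Also $k_0 \le k_1$, $k_0 \le n-1$, and $k_1 \ge 1$. Hence the number
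$$
k := \min(k_1, \max(k_0, \kappa)) = \max(k_0, \min(k_1, \kappa))
$$
lies between $1$ and $n-1$. The definition \eqref{defG} implies
\begin{equation} \label{idG}
B C(1) G = A (I - G), \qquad (I - G) C(1)^{-1} = (A + B C(1))^{-1} B.
\end{equation}

\begin{lem} \label{lem:proj}
If $G$ is tempered on the ray, then
\begin{equation} \label{proj}
(\Phi(0)^{-1})^{>k} \, G \approx 0, \qquad (I - G) \, \Phi(0)_{\le k} \approx 0, \qquad \tr G \approx k.
\end{equation}
\end{lem}

\begin{proof}
Let $S$ and $S'$ be the bounded matrices that Lemma~\ref{lem:V} assigns to $V_0$ and $V_1$. They are empty if the dimension is $0$ or $n$.

The rows $g_i$ of $\Phi(0)^{-1} G$ are tempered, and the rows of $\Psi(1)^{-1} C(1) G$ are $e^{z_i} g_i$. By \eqref{idG}, the matrix $B C(1) G$ is tempered. So $C(1) G$ is the sum of a tempered matrix and a matrix with columns in $V_0$. Hence
$$
e^{z_i} g_i - \sum_{s \le k_0} S_{is} e^{z_s} g_s \quad \text{is tempered for } i > k_0,
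$$
and $g_i \approx 0$ for $i > \max(k_0,\kappa)$. Next, the columns of $C(1) G$ lie in $V_1$. Therefore, $g_i = \sum_{s \le k_1} S'_{is} e^{z_s - z_i} g_s \approx 0$ for $i > k_1$. This proves the first relation.

The columns $h_s$ of $(I - G) \Phi(0)$ are tempered, and the columns of $(I - G) C(1)^{-1} \Psi(1)$ are $e^{-z_s} h_s$. By \eqref{idG}, the matrix $(I - G) C(1)^{-1}$ vanishes on $V_0$. Therefore, $h_s = -\sum_{i > k_0} S_{is} e^{z_s - z_i} h_i \approx 0$ for $s \le k_0$. The same matrix sends $v \in V_1$ to $G u$, where $Au = Bv$, and $u$ can be chosen as a fixed linear function of $v$. Hence
$$
e^{-z_s} h_s + \sum_{i > k_1} S'_{is} e^{-z_i} h_i \quad \text{is tempered for } s \le k_1,
$$
and $h_s \approx 0$ for $s \le \min(k_1,\kappa)$. This proves the second relation. The third one follows from the first two by computing the trace of $\Phi(0)^{-1} G \Phi(0)$.
\end{proof}

Let $R(\la) \not\equiv 0$ be a polynomial $(n \times n)$ matrix. Then $D^{-1} R(\rho^n) D$ is a Laurent polynomial in $\rho$, whose $(i,s)$ entry contains only exponents congruent to $s - i$ modulo $n$. Its highest term, which we call the \textit{leading term} of $R$, thus has the form
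$$
\rho^d \diag(c_1, \dots, c_n) \, \Pi^d, \qquad (c_1, \dots, c_n) \ne 0.
$$
Here $\Pi$ is the cyclic permutation matrix with $\Pi \Omega = \Omega \diag(\om_s)$. Put $\sigma := \diag((-1)^{i-1})$.

\begin{lem} \label{lem:lead}
Let $\Psi_1$ and $\Psi_2$ be matrices of the form $D \Omega (I + o(1))$. Let each of $\mathcal I$ and $\mathcal J$ be a nonempty set of the form $\{ 1, \dots, j \}$ or $\{ j+1, \dots, n \}$. Suppose that the block of $\Psi_1^{-1} R \Psi_2$ with rows in $\mathcal I$ and columns in $\mathcal J$ is small. Then $|\mathcal I| + |\mathcal J| \le n$. If $\mathcal I$ and $\mathcal J$ are complementary, then the leading term of $R$ is $c \rho^d \Pi^d$. If $\mathcal I = \mathcal J$ and $|\mathcal I| = n/2$, then it is $c \rho^d \sigma \Pi^d$. In both cases, $c \ne 0$.
\end{lem}

\begin{proof}
Put $\varphi(t) := n^{-1} \sum_{i = 1}^n c_i t^{i-1} \not\equiv 0$. A direct calculation gives
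$$
(\Psi_1^{-1} R \Psi_2)_{as} = \rho^d \bigl( \om_s^d \, \varphi(\om_s/\om_a) + o(1) \bigr).
$$
So $\varphi$ vanishes at the quotients $\om_s/\om_a$ with $a \in \mathcal I$, $s \in \mathcal J$. By (Z2), there are $\min(n, |\mathcal I| + |\mathcal J| - 1)$ distinct quotients. Since $\deg \varphi \le n-1$, we get $|\mathcal I| + |\mathcal J| \le n$. In the case of equality, the quotients are all the $n$-th roots of unity except one, say $t_0$, and then $c_i = c \, t_0^{1-i}$. In the two cases of the lemma, $t_0 = 1$ and $t_0 = -1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The matrix $H := G - \tilde G$ has no poles and is tempered on the ray. By Proposition~\ref{prop:PL}(ii), it is a polynomial.

\smallskip

\textit{Step 1: the leading term of $I - H$.} By \eqref{proj}, $\tr H \equiv k - \tilde k$, so $I - H \not\equiv 0$. Since $I - H = (I - G) + \tilde G$, the relations \eqref{proj} for the two problems give
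\begin{equation} \label{inter}
(\tilde \Phi(0)^{-1})^{>\tilde k} \, (I - H) \, \Phi(0)_{\le k} \approx 0.
\end{equation}
Lemma~\ref{lem:lead} implies $k \le \tilde k$, and interchanging the problems yields $k = \tilde k$. By the same lemma, the leading term of $I - H$ is $c \rho^d \Pi^d$ with $c \ne 0$. As $\tr (I - H) = n$, we have $d \ge 0$.

\smallskip

\textit{Step 2: $d \ge 1$ is impossible.} Suppose that $d \ge 1$. Then the leading term of $H$ is $-c \rho^d \Pi^d$. For $\Psi_1$, $\Psi_2$ as in Lemma~\ref{lem:lead}, this means
\begin{equation} \label{Hdiag}
\Psi_1^{-1} H \Psi_2 = -c \rho^d \bigl( \diag(\om_s^d) + o(1) \bigr).
\end{equation}

We first show that $A$ and $B$ are invertible. If $Av = 0$ and $v \ne 0$, then $Gv = 0$ and $Hv = -\tilde G v$. By \eqref{proj}, the last entry of $\tilde \Phi(0)^{-1} H v$ is small. But by \eqref{Hdiag} and \eqref{const}, this entry is asymptotic to a nonzero multiple of a power of $\rho$, which is a contradiction. Next, if $\xi B = 0$ for a row $\xi \ne 0$, then $\eta := \xi A \ne 0$ and $\eta = \xi (A + B C(1))$. So $\eta G = \eta$ and $\eta H = \eta (I - \tilde G)$. By \eqref{proj}, the first entry of $\eta H \tilde \Phi(0)$ is small, which again contradicts \eqref{Hdiag} and \eqref{const}.

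Thus the boundary conditions of $\cL$ are $Y(1) = K Y(0)$ with the invertible matrix $K = -B^{-1} A$. In particular, $k = \kappa$ and $G = (I - K^{-1} C(1))^{-1}$. By \eqref{CPsi},
$$
\Psi(1)^{-1} K (I - G) = -e^{Z} \Phi(0)^{-1} G, \qquad G K^{-1} \Psi(1) = (G - I) \Phi(0) e^{-Z}.
$$
Hence the first $k$ rows of the former matrix and the last $n-k$ columns of the latter are small. Furthermore, the relations \eqref{proj} for $\tilde G$ give
$$
H \tilde \Phi(0)_{\le k} \approx -(I - G) \tilde \Phi(0)_{\le k}, \qquad
(\tilde \Phi(0)^{-1})^{>k} H \approx (\tilde \Phi(0)^{-1})^{>k} G.
$$
Combining these facts, we obtain
$$
(\Psi(1)^{-1})^{\le k} \, K H \, \tilde \Phi(0)_{\le k} \approx 0, \qquad
(\tilde \Phi(0)^{-1})^{>k} \, H K^{-1} \, \Psi(1)_{>k} \approx 0.
$$
Lemma~\ref{lem:lead}, applied to the nonzero polynomials $KH$ and $H K^{-1}$, yields $2k \le n$ and $2(n-k) \le n$. So $n = 2k$, and the leading term of $KH$ is $c' \rho^{d'} \sigma \Pi^{d'}$ with $c' \ne 0$. Dividing by $H$, we find
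$$
D^{-1} K D = \rho^{d' - d} \bigl( c'' \sigma \Pi^{d' - d} + o(1) \bigr), \qquad c'' \ne 0.
$$
The $(i,s)$ entry on the left is $K_{is} \rho^{s-i}$. The first row shows that $d' \ge d$, and the last row shows that $d' \le d$. Hence $K$ is lower-triangular with the diagonal $c'' \sigma$. This is the excluded case \eqref{refl}.

\smallskip

\textit{Step 3: equivalence near zero.} Now $d = 0$, so $P_0 := I - H$ is a constant lower-triangular matrix with the diagonal $cI$. Its trace is $n$, so $c = 1$. By \eqref{inter} and Lemma~\ref{lem:local}, $F$ and $\tilde F$ are equivalent on some $[0,\eps]$ via a matrix $P$ with $P(0) = I - H$. This proves the first assertion of the theorem.

\smallskip

\textit{Step 4: the whole interval.} If $(\mathcal N)$ holds, then $H = 0$, that is, $G \equiv \tilde G$. For $\la$ outside the spectrum, \eqref{idG} and the equality $\rank G = k_1$ give
$$
\ker (I - G) = C(1)^{-1} V_0, \qquad \Ran G = C(1)^{-1} V_1,
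$$
and the same is true for $\tilde \cL$. If $k_0 \ge 1$ or $k_1 \le n-1$, then one of these is a common Weyl subspace of the two equations, of dimension between $1$ and $n-1$. Otherwise, the matrices $A$, $B$, $\tilde A$, $\tilde B$ are invertible, and $G = \tilde G$ means that $C(1)^{-1} K = \tilde C(1)^{-1} \tilde K$. Then a common Weyl subspace is obtained by taking for $V$ and $\tilde V$ the spans of the first columns of $K$ and $\tilde K$. In every case, Theorem~\ref{thm:Weyl} shows that $F$ and $\tilde F$ are equivalent on $[0,1]$ via a matrix $P$ with $P(0) = I$.

Fix $\la$ outside the spectra. By \eqref{idG}, the map $v \mapsto ((G - I) v, \, C(1) G v)$ sends $\mathbb C^n$ into the $n$-dimensional space of the pairs $(Y(0), Y(1))$ satisfying \eqref{bc}. It is injective, and so it is onto. The analogous map for $\tilde \cL$ is $v \mapsto ((G - I) v, \, P(1) C(1) G v)$. Hence the boundary conditions correspond to each other, and $\cL \cong \tilde \cL$.
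\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
By Theorem~\ref{thm:gen} and Lemma~\ref{lem:canon}, it suffices to check that, in this class, $G$ is tempered on every ray outside the coordinate axes and the conditions are not of reflection type. For separated conditions, the first property follows from \eqref{GM} and \eqref{asM}, and the second one from $\rank A < n$.

Birkhoff-regular conditions \cite{Nai67} can be written as
$$
\alpha_{\nu} y^{[p_{\nu}]}(0) + \beta_{\nu} y^{[p_{\nu}]}(1) + (\text{terms of lower order}) = 0, \quad \nu = \overline{1,n},
$$
so that, on each such ray, the matrix $\Theta$ with the entries $\alpha_{\nu} \om_s^{p_{\nu}}$ for $s \le \kappa$ and $\beta_{\nu} \om_s^{p_{\nu}}$ for $s > \kappa$ is invertible. Put $\hat \Phi(x) := \Phi(x) \diag(1, \dots, 1, e^{-z_{\kappa+1}}, \dots, e^{-z_n})$. By \eqref{Birk},
$$
A \hat \Phi(0) + B \hat \Phi(1) = \diag(\rho^{p_{\nu}}) (\Theta + o(1)),
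$$
so $G = \hat \Phi(0) (A \hat \Phi(0) + B \hat \Phi(1))^{-1} A$ is tempered. For conditions of reflection type, we would have $\alpha_{\nu} = -c(-1)^{p_{\nu}} \beta_{\nu}$ for all $\nu$. The columns of $\Theta$ corresponding to $\om_s$ and $-\om_s$ would then be proportional, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}} \label{sec:ex}

(i) We first build a second-order example by a Darboux transformation. The definitions of Sections~\ref{sec:intr} and~\ref{sec:main} make sense for $n = 2$. For non-real $\tau$, put
$$
w(x) := \pi \cot \pi(x + \tau), \qquad q(x) := 2(\pi^2 + w(x)^2), \qquad \ell_2(y) := y'' - q(x) y.
$$
Consider the equation $\ell_2(y) = \mu y$ with the conditions $y(1) = y(0)$, $y'(1) = -y'(0)$, and denote its matrices $C$ and $G$ by $C_2$ and $G_2$.

Since $w' = -\pi^2 - w^2$, every solution of $y_0'' = \mu y_0$ gives the solution $y = y_0' - w y_0$ of our equation, and $y' = (\mu + \pi^2 + w^2) y_0 - w y_0'$. Put $u := w(0) = w(1)$ and $\beta := \pi^2 + u^2$, and suppose that $u \beta \ne 0$. Write $\mathrm{c} := \cosh \sqrt{\mu}$ and $\mathrm{s} := \sinh \sqrt{\mu}/\sqrt{\mu}$. Then
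$$
C_2(1,\mu) = \begin{bmatrix} -u & 1 \\ \mu + \beta & -u \end{bmatrix}
\begin{bmatrix} \mathrm{c} & \mathrm{s} \\ \mu \mathrm{s} & \mathrm{c} \end{bmatrix}
\begin{bmatrix} -u & 1 \\ \mu + \beta & -u \end{bmatrix}^{-1}
= \mathrm{c} I + \frac{\mathrm{s}}{\mu + \pi^2} N(\mu),
$$
where
$$
N(\mu) = \begin{bmatrix} -u \beta & \mu - u^2 \\ (\mu + \beta)^2 - u^2 \mu & u \beta \end{bmatrix}.
$$
Let $\sigma = \diag(1,-1)$. The matrix $X := \sigma C_2(1,\mu)$ has $\det X = -1$ and $\tr X = -2 u \beta \mathrm{s}/(\mu + \pi^2)$. Therefore,
\begin{equation} \label{G2}
G_2(\mu) = (I - X)^{-1} = I - \frac{I + X}{\tr X} = \frac{(\mu + \pi^2)(I + \mathrm{c} \sigma)}{2 u \beta \, \mathrm{s}} + I + \frac{\sigma N(\mu)}{2 u \beta}.
\end{equation}
So $G_2$ has the poles $-\pi^2 l^2$, $l \ge 2$, and grows at most polynomially on every non-real ray. Its non-polynomial part depends on $\tau$ only through $u \beta = u^3 + \pi^2 u$.

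Choose $\tau$ and $\tilde \tau$ so that $u = \pi(-1 + 2i)$ and $\tilde u = \pi(-1 - 2i)$. This is possible, since the cotangent takes every non-real value except $\pm i$, and it does so at non-real points. Then $u \beta = \tilde u \tilde \beta = 10 \pi^3$. By \eqref{G2}, the difference $G_2 - \tilde G_2 = \sum_{\nu} H_{\nu} \mu^{\nu}$ is a polynomial, whereas
$$
q(0) = -4\pi^2(1 + 2i) \ne -4\pi^2(1 - 2i) = \tilde q(0).
$$

Now let $n = 2m$ and $\ell := \ell_2^m$, with the quasi-derivatives $y^{[2j]} = \ell_2^j(y)$ and $y^{[2j+1]} = (\ell_2^j(y))'$. They correspond to the matrix $F \in \mathfrak F_n$ whose only nonzero entries on or below the diagonal are $f_{2j,2j-1} = q$. Impose the conditions $y^{[j]}(1) = (-1)^j y^{[j]}(0)$. Let $\mu^m = \la$ and $\mathbf e(\mu) := (1, \mu, \dots, \mu^{m-1})^T$. A solution of $\ell_2(y) = \mu y$ solves \eqref{eqv} with $Y = \mathbf e(\mu) \otimes (y, y')^T$. Hence
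$$
G(\la) (\mathbf e(\mu) \otimes v) = \mathbf e(\mu) \otimes G_2(\mu) v, \quad v \in \mathbb C^2.
$$
For $\la \ne 0$, the vectors $\mathbf e(\mu)$ with $\mu^m = \la$ form a basis of $\mathbb C^m$, and the matrix of this basis and its inverse are tempered. So the spectrum is infinite, and $G$ is tempered on non-real rays. The same is true for $\tilde G$. Let $\Lambda(\la)$ be the companion matrix with $\Lambda(\la) \mathbf e(\mu) = \mu \mathbf e(\mu)$. Then
$$
G(\la) - \tilde G(\la) = \sum_{\nu} \Lambda(\la)^{\nu} \otimes H_{\nu}
$$
is a polynomial, so the spectral data coincide. However, $\ell(y) = y^{(n)} - m q y^{(n-2)} + \dots$ and $q(0) \ne \tilde q(0)$. So $\ell$ and $\tilde \ell$ differ on every interval $[0,\eps]$.

\smallskip

(ii) We use boundary conditions of the kind studied in \cite{Akh17}. Put $\om := e^{2\pi i/n}$ and $K := 2 \diag(1, \om, \dots, \om^{n-1})$, and impose $Y(1) = K Y(0)$. Since $\om \ne -1$, these conditions are not of reflection type. Let $z^n = \la - q_0 \ne 0$ and $\mathbf e(z) := (1, z, \dots, z^{n-1})^T$. Then $K^{-1} C(1) \mathbf e(z) = \frac{1}{2} e^{z} \mathbf e(z/\om)$. The $n$-th roots of $\la - q_0$ have zero sum, so $(K^{-1} C(1,\la))^n = 2^{-n} I$. By continuity, this holds for all $\la$. Hence $I - K^{-1} C(1,\la)$ is always invertible, and there are no eigenvalues. \qed

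\begin{remark}
Theorems~\ref{thm:sep} and~\ref{thm:four} settle the uniqueness question for separated boundary conditions of given orders. For non-separated conditions, two points remain open. We do not know whether polynomial growth in Theorem~\ref{thm:gen} can be relaxed to the bound $G = e^{o(r)}$. We also do not determine for which of these conditions the normalization $(\mathcal N)$ is superfluous; this matters only outside the canonical families.
\end{remark}

\end{document}
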